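\documentclass{amsart}
\usepackage{amssymb, amsmath}

\title{The critical height of minimally critical endomorphisms in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\MinCrit}{\operatorname{MinCrit}}
\newcommand{\hcrit}{\hat{h}_{\mathrm{crit}}}
\newcommand{\hM}{h_{\mathsf{M}_d^N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\begin{abstract}
We show that the critical height is comparable to the moduli height on the whole family of maps $f(\X)=A\X^d$ on $\PP^N$ if and only if $d\geq 3$ or $N=1$, and that in the remaining cases the two are comparable on a dense open subset. Ingram had proved the comparison for $d>N^2+N+1$.
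\end{abstract}

\maketitle

Silverman conjectured~\cite[Conjecture~6.29]{barbados}, and Ingram proved~\cite{hcrit}, that the canonical heights of the critical points of a non-Latt\`es rational function control its height in moduli space. For an endomorphism $f$ of $\PP^N$ of degree $d\geq 2$ over $\Qbar$, the corresponding problem is to compare the \emph{critical height} $\hcrit(f)$, which is the canonical height of the ramification divisor, with an ample Weil height $\hM$ on the moduli space $\mathsf{M}_d^N$. We normalize $\hcrit$ as in~\cite{mincrit}, and write $a\asymp b$ if $C^{-1}b-C\leq a\leq Cb+C$ for some constant $C>0$.

Ingram~\cite{mincrit} took up this problem for \emph{minimally critical} maps, those ramified along only $N+1$ hyperplanes. By \cite[Lemma~7]{mincrit} these are the conjugates of the maps
\[f_A(\X)=A\X^d,\qquad A\in\GL_{N+1},\qquad \X^d=(X_0^d,\dots,X_N^d).\]
He showed that $\hM\asymp\hcrit$ on the locus $\MinCrit_d^N\subseteq\mathsf{M}_d^N$ of such maps when $d>N^2+N+1$, and obtained relative results in all degrees for the maps fixing a critical hyperplane~\cite{regular}. Gauthier, Taflin, and Vigny~\cite{gtv} (see also Yuan and Zhang~\cite{yz}) have since proved the comparison on a dense open subset of $\mathsf{M}_d^N$. For $N\geq 2$, though, their theorem does not tell us whether this subset meets $\MinCrit_d^N$.

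Our main result settles the problem on $\MinCrit_d^N$ for all $N$ and $d$, and determines exactly when an exceptional subvariety is needed.

\begin{theorem}\label{th:main}
Let $N\geq 1$ and $d\geq 2$, and fix an ample Weil height $\hM$ on $\mathsf{M}_d^N$.
\begin{enumerate}
\item If $d\geq 3$ or $N=1$, then $\hM\asymp\hcrit$ on all of $\MinCrit_d^N(\Qbar)$.
\item If $d=2$ and $N\geq 2$, then $\hM\asymp\hcrit$ on a dense Zariski open subset of $\MinCrit_d^N(\Qbar)$, but not on all of it.
\end{enumerate}
\end{theorem}

The case $N=1$ is contained in~\cite{hcrit}, and is included to complete the statement. For $d\geq 3$ the theorem comes from the following inequality, in which $h(A)$ is the projective height of the entries of $A$.

\begin{theorem}\label{th:exp}
Let $d\geq 3$. Every minimally critical endomorphism $f$ of $\PP^N$ of degree $d$ over $\Qbar$ is conjugate to some $f_A$ with
\[h(A)\leq \frac{d-1+\min\{N,4\}}{d-2}\,\hcrit(f)+C,\]
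where $C$ is effectively computable from $N$ and $d$.
\end{theorem}

The coefficient in~\cite[Theorem~2]{mincrit} is $dN/(d-N^2-N-1)$. Ours is smaller throughout the range of that theorem, is at most $6$ in every dimension, and tends to $1$ as $d\to\infty$. That limit is optimal, since no coefficient less than $1$ works for any $N$ and $d$ (Proposition~\ref{prop:one}).

Behind Theorem~\ref{th:exp} is an estimate at each place separately. After a diagonal change of variables, every row of $A^{-1}$ has largest entry of absolute value $1$, and we let $\Delta(A)$ be the value of $\log|\det A|$ in these coordinates. Over $\CC$, this measures the growth of the sum $L(f_A)$ of the Lyapunov exponents.

\begin{theorem}\label{th:lyap}
Let $d\geq 3$ and $0<c<\frac{d-2}{d+N-1}$. There is a constant $C$ such that
\[c\,\Delta(A)-C\leq L(f_A)\leq \Delta(A)+C\]
for all $A\in\GL_{N+1}(\CC)$. In particular, $L$ is a proper function on $\MinCrit_d^N(\CC)$.
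\end{theorem}

A map is \emph{post-critically finite (PCF)} if the forward orbit of its critical locus is contained in a hypersurface. As in~\cite{mincrit}, where $d>N^2+N+1$ is assumed, the height bounds restrict such maps.

\begin{corollary}\label{cor:pcf}
Let $N\geq 1$ and $d\geq 3$, and consider minimally critical PCF endomorphisms of $\PP^N$ of degree $d$.
\begin{enumerate}
\item Every algebraic family of them over an algebraically closed field of characteristic $0$ is isotrivial. The same is true in characteristic $p$ if $p$ is large in terms of $N$ and $d$, or if $p>d>N+1$.
\item Those defined over number fields of bounded degree lie in finitely many conjugacy classes.
\end{enumerate}
\end{corollary}

Both statements are false for $d=2$ and $N\geq 2$. In that case we do not determine the exceptional set in Theorem~\ref{th:main}, although we show that the heights remain comparable for all $A$ with good reduction at some place above $2$.

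The central step is to bound $L(f_A)$ from below by the amount of cancellation that a linear form can undergo on the Julia set. To do so we push forward singular volume forms, somewhat as Thurston pushes forward quadratic differentials, and track a functional modelled on that of Ding~\cite{ding}. By itself this recovers only the bound $L\geq \frac N2\log d$ of Briend and Duval~\cite{bd}. The gain comes from combining H\"ormander's $L^2$ estimate with the symmetries of $f_A$. Using symmetry to sharpen the $L^2$ method is an idea from convex geometry; see Klartag~\cite{klartag} and Barthe and Cordero-Erausquin~\cite{bce}. For $d=2$ we instead reduce modulo $2$, in the spirit of Epstein~\cite{epstein}, and deduce a height inequality from Siu's bigness criterion, as Dimitrov, Gao, and Habegger do in~\cite{dgh}.

Section~\ref{sec:examples} gives the quadratic counterexamples. Sections~\ref{sec:normal} and~\ref{sec:greens} set up normal forms and Greens functions over a valued field. Section~\ref{sec:weights} contains the $L^2$ estimates, which Section~\ref{sec:lyap} turns into bounds on Lyapunov exponents, first over $\CC$ and then at every place. The results on heights are proved in Section~\ref{sec:global}.

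\section{Quadratic examples}\label{sec:examples}

For an invertible diagonal matrix $D$, with entries $D_0,\dots,D_N$, put $A^D=D^{-1}AD^d$, so that $f_{A^D}=D^{-1}f_AD$. A conjugacy between two maps of the form $f_A$ must permute the coordinate hyperplanes. Two such maps are therefore conjugate exactly when their matrices are related by $A\mapsto A^D$ and a permutation of the indices \cite[Lemma~8]{mincrit}.

The family below originates in the Latt\`es maps induced by $(x,y)\mapsto(x+y,x-y)$ on the square of an elliptic curve, which appear in Rong's classification~\cite{rong} (see also Dupont~\cite{dupont}). What we need can be checked directly.

\begin{prop}\label{prop:lattes}
For every $N\geq 2$, there is a non-constant morphism from $\PP^1\setminus\{0,1,\infty\}$ to $\mathsf{M}_2^N$, defined over $\QQ$, whose image consists of minimally critical PCF maps.
\end{prop}

\begin{proof}
For $t\neq 0,1$ let $(a_0,a_1,a_2)=(t,1-t,t^2-t)$, so that $a_0a_1+a_0a_2+a_1a_2=0$. Let $A$ be block diagonal, with blocks
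\[\begin{pmatrix}0&a_1&a_2\\ a_0&0&a_2\\ a_0&a_1&0\end{pmatrix}\]
and the identity matrix of size $N-2$. Then $\det A=2a_0a_1a_2\neq 0$. Write $F(\X)=A\X^2$, and set
\[q=a_0X_0^2+a_1X_1^2+a_2X_2^2,\qquad \ell=X_0+X_1+X_2,\qquad \ell_i=\ell-2X_i\quad(0\leq i\leq 2).\]
We have $\ell_i\circ F=2a_iX_i^2$ and $\ell\circ F=2q$, while the relation among the $a_i$ gives
\[q\circ F=a_0a_1a_2\Big(2\sum_{i<j\leq 2}X_i^2X_j^2-\sum_{i\leq 2}X_i^4\Big)=a_0a_1a_2\,\ell\ell_0\ell_1\ell_2.\]
So for $i\leq 2$, the map $f_A$ sends $\{X_i=0\}$ into $\{\ell_i=0\}$, and that into $\{q=0\}$, which is exchanged with $\{\ell=0\}$. The other coordinate hyperplanes are fixed, and hence $f_A$ is PCF.

Suppose that two triples $a$ and $a'$ give conjugate maps. The permutation involved preserves $\{0,1,2\}$, since these are the positions of the zeros on the diagonal, and so it merely reorders $a$. After reordering, $a_j'=a_jD_j^2/D_i$ for all distinct $i,j\leq 2$, which forces $D_0=D_1=D_2$. The conjugacy class thus determines $[a_0:a_1:a_2]$ up to order, and so determines $t$ up to finitely many choices.
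\end{proof}

\section{Balanced representatives}\label{sec:normal}

Until Section~\ref{sec:global}, $K$ is either $\CC$ with its usual absolute value, or a complete, algebraically closed, non-archimedean field of any characteristic. For a tuple, matrix, or polynomial, $\|\cdot\|$ is the largest absolute value of an entry or coefficient. By $O_\infty(x)$ we mean a quantity which vanishes if $K$ is non-archimedean, and has size at most $C(N,d)x$ if $K=\CC$.

Throughout, $B$ denotes $A^{-1}$, and $B_i=\sum_jB_{ij}X_j$ is its $i$th row, viewed as a linear form. The inverse of $A^D$ has entries $B_{ij}D_j/D_i^d$.

Following~\cite{mincrit}, we call $A$ \emph{normalized} if each row of $B$ contains a $1$. Some $A^D$ is always normalized. Indeed, there is a permutation $\sigma$ with all $B_{i\sigma(i)}\neq 0$, and the map
\begin{equation}\label{eq:isog}(D_i)_i\longmapsto (D_i^d/D_{\sigma(i)})_i\end{equation}
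is an isogeny of the torus, so it takes the value $(B_{i\sigma(i)})_i$. We will also need a normal form adapted to the absolute value, and we call $A$ \emph{balanced} if $\|B_i\|=1$ for all $i$.

\begin{lemma}\label{lem:balanced}
For each $A\in\GL_{N+1}(K)$ there is a $D$ with $A^D$ balanced, and the numbers $t_i=\log|D_i|$ are unique. The quantity
\[\Delta(A)=\log|\det A^D|=\log|\det A|+(d-1)\sum_{i}t_i\]
has the following properties.
\begin{enumerate}
\item\label{it:bal} If $A$ is balanced, then $\log^+\|A\|\leq\Delta(A)+O_\infty(1)$.
\item\label{it:norm} If $A$ is normalized, then $\log\|B\|\leq\frac{d}{d-1}\left(\Delta(A)-\log|\det A|\right)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $A^D$ is balanced if and only if
\[t_i=\frac1d\max_j\left(\log|B_{ij}|+t_j\right)\quad\text{for all }i.\]
The right side defines a contraction of $\RR^{N+1}$ in the sup norm, so there is exactly one solution. It satisfies a non-singular linear system $dt_i-t_{j(i)}=\log|B_{ij(i)}|$, and so its entries lie in the divisible group $\log|K^*|$.

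If $A$ is balanced, then the determinant and the minors of $B$ have logarithmic size at most $O_\infty(1)$, and Cramer's rule gives~\eqref{it:bal}. If $A$ is normalized, choose $i$ with $t_i$ least, and $j$ with $B_{ij}=1$. Then $dt_i\geq t_j\geq t_i$, so all of $t_0,\dots,t_N$ are non-negative. Hence $\log|B_{ij}|\leq dt_i-t_j\leq d\sum_kt_k$ for all $i$ and $j$, which is~\eqref{it:norm}.
\end{proof}

\section{Greens functions of linear forms}\label{sec:greens}

Let $F(\X)=F_A(\X)=A\X^d$, as a map of affine $(N+1)$-space. Let $\Gamma$ be the group of $(N+1)$-tuples of $d$th roots of unity, acting coordinatewise. For a non-zero homogeneous form $\Phi$, let $F_*\Phi$ be its norm under the finite map $F$. This is the form of degree $d^N\deg\Phi$ satisfying
\begin{equation}\label{eq:norm}(F_*\Phi)\circ F=\prod_{\zeta\in\Gamma}\Phi(\zeta\X),\end{equation}
where roots of unity are counted with multiplicity if the characteristic divides $d$. Its coefficients are integer polynomials in those of $\Phi$ and the entries of $B$. As in~\cite{mincrit}, set
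\[G_k(\Phi)=d^{-k(N+1)}\log\|F_*^k\Phi\|,\qquad G(\Phi)=G_F(\Phi)=\lim_{k\to\infty}G_k(\Phi).\]
The next lemma is essentially \cite[Lemma~10]{mincrit}.

\begin{lemma}\label{lem:greens}
The limit exists, and has the following properties.
\begin{enumerate}
\item\label{it:est} For all $k\geq 0$,
\[-\frac{\deg\Phi}{d^k(d-1)}\big(\log\|A\|+O_\infty(1)\big)\leq G(\Phi)-G_k(\Phi)\leq\frac{\deg\Phi}{d^k(d-1)}\big(\log\|B\|+O_\infty(1)\big).\]
\item\label{it:add} $G(\Phi\Psi)=G(\Phi)+G(\Psi)$, and $G(a)=\log|a|$ for $a\in K^*$.
\item\label{it:push} $G(F_*\Phi)=d^{N+1}G(\Phi)$ and $G(\Phi\circ F)=G(\Phi)$.
\item\label{it:conj} If $F_{A'}=M^{-1}F_AM$ with $M\in\GL_{N+1}(K)$, then $G_{F_{A'}}(\Phi\circ M)=G_{F_A}(\Phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lemmas of Gauss and Gelfond \cite[Lemmas~1.6.3 and~1.6.11]{bg} give
\[\log\Big\|\prod\Phi_r\Big\|=\sum\log\|\Phi_r\|+O_\infty\Big(\sum\deg\Phi_r\Big),\]
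and the triangle inequality gives
\[\log\|\Phi\circ M\|\leq\log\|\Phi\|+\deg(\Phi)\left(\log\|M\|+O_\infty(1)\right).\]
Apply these to~\eqref{eq:norm}, with $M=A$ and $M=B$, noting that substituting $\X^d$ for $\X$ does not change the norm. We find that $d^{k+1}(G_{k+1}(\Phi)-G_k(\Phi))$ lies between $-\deg(\Phi)(\log\|A\|+O_\infty(1))$ and $\deg(\Phi)(\log\|B\|+O_\infty(1))$. Summing gives the convergence and~\eqref{it:est}.

The same two estimates give~\eqref{it:add} and~\eqref{it:conj}, because $F_*$ is multiplicative, $(F_{A'})_*^k(\Phi\circ M)=(F_*^k\Phi)\circ M$, and errors of size $O(d^{kN})$ disappear in the limit. Finally, \eqref{it:push} follows from the definition and the identity $F_*(\Phi\circ F)=\Phi^{d^{N+1}}$.
\end{proof}

We now define
\[\Lambda(A)=\log|\det A|+(d-1)\sum_{i=0}^NG(X_i),\qquad b_{ij}(A)=\log|B_{ij}|+G(X_j)-dG(X_i),\]
allowing $b_{ij}=-\infty$. Over $\CC$ we have $L(f_A)=\Lambda(A)+N\log d$ by \cite[Lemma~11]{mincrit}. Replacing $A$ by $A^D$ subtracts $\log|D_i|$ from $G(X_i)$, and so leaves $\Lambda$ and the $b_{ij}$ unchanged, as it does $\Delta$.

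Since $B_i\circ F=X_i^d$, we have $G(B_i)=dG(X_i)$. Call a linear form \emph{monic in $X_j$} if its coefficient of $X_j$ is $1$. If $B_{ij}\neq 0$, then
\begin{equation}\label{eq:cancel}b_{ij}=G(X_j)-G(\ell),\quad\text{where $\ell=B_i/B_{ij}$ is monic in $X_j$.}\end{equation}
Thus $b_{ij}$ measures how far the other terms of $B_i$ cancel the $j$th. The next lemma reduces a lower bound on $\Lambda$ to an upper bound on this cancellation.

\begin{lemma}\label{lem:delta}
For all $A\in\GL_{N+1}(K)$ we have
\begin{equation}\label{eq:delta}\Lambda(A)-O_\infty(1)\leq\Delta(A)\leq\Lambda(A)+(N+1)\max_{i,j}b_{ij}(A)\end{equation}
and
\begin{equation}\label{eq:easy}\Lambda(A)\geq\Big(1-\frac{N+1}{d}\Big)\Delta(A)-O_\infty(1).\end{equation}
\end{lemma}

\begin{proof}
We may assume that $A$ is balanced, so that $\Delta=\Lambda-(d-1)\sum G(X_i)$. Lemma~\ref{lem:greens}\eqref{it:est} with $k=0$, and Lemma~\ref{lem:balanced}\eqref{it:bal}, give
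\[G(X_i)\leq O_\infty(1)\qquad\text{and}\qquad dG(X_i)=G(B_i)\geq-\frac{\Delta}{d-1}-O_\infty(1).\]
These prove the first half of~\eqref{eq:delta}, and~\eqref{eq:easy}. Now choose $i$ with $G(X_i)$ least, and $j$ with $|B_{ij}|=1$. Then $b_{ij}\geq-(d-1)G(X_i)\geq -(d-1)G(X_k)$ for every $k$, which proves the second half of~\eqref{eq:delta}.
\end{proof}

The bound~\eqref{eq:easy} is already enough for Theorem~\ref{th:main} when $d>N+1$. There is one other situation in which cancellation is easy to control.

\begin{lemma}\label{lem:frob}
If $d=2$ and $K$ has characteristic $2$, then $\Delta(A)\leq(N+2)\Lambda(A)$.
\end{lemma}

\begin{proof}
By Lang's theorem~\cite{lang}, we may write $A=M(M^{(2)})^{-1}$ with $M\in\GL_{N+1}(K)$, where $M^{(2)}$ is the entrywise square. Then $M^{-1}FM$ is the squaring map, and so Lemma~\ref{lem:greens} gives $G(\Phi)=\log\|\Phi\circ M\|$. Also $\det A=1/\det M$.

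If $\ell$ is monic in $X_j$, then replacing the $j$th row of $M$ by $\ell\circ M$ does not change the determinant. The ultrametric inequality then gives
\[\log|\det M|\leq G(\ell)+\sum_{i\neq j}G(X_i),\]
that is, $G(X_j)-G(\ell)\leq\Lambda(A)$. Now apply~\eqref{eq:cancel} and~\eqref{eq:delta}.
\end{proof}

\section{Symmetric weights}\label{sec:weights}

In this section $K=\CC$ and $d\geq 3$. We fix $0<\alpha<(d-2)/d$, and all constants depend only on $N$, $d$, and $\alpha$ unless we say otherwise.

Let $\Omega=\sum_i(-1)^iX_i\,dX_0\wedge\cdots\widehat{dX_i}\cdots\wedge dX_N$. If a function $u$ on $\CC^{N+1}$ satisfies $u(\lambda\X)=u(\X)+(N+1)\log|\lambda|$, then $e^{-2u}|\Omega|^2$ is a measure on $\PP^N$. In any chart $X_i=1$ it is $e^{-2u}$ times Lebesgue measure, and we write $Z(u)$ for its mass. A \emph{weight} is a finite sum
\[u=\sum_ra_r\log|\Phi_r|,\qquad a_r\geq 0,\qquad\sum_ra_r\deg\Phi_r=N+1,\]
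where the $\Phi_r$ are non-zero homogeneous forms. It is \emph{symmetric} if it is $\Gamma$-invariant. When $Z(u)<\infty$, we let $\nu_u$ be the probability measure $e^{-2u}|\Omega|^2/Z(u)$.

We will show that, for symmetric $u$, this measure cannot concentrate where a linear form cancels. The tool is H\"ormander's estimate~\cite{hormander}, in the form given by Demailly \cite[Th\'eor\`eme~4.1]{demailly}. Let $U\subseteq\CC^N$ be pseudoconvex, let $\psi$ be smooth and plurisubharmonic on $U$, and let $\omega$ be a smooth $\bar\partial$-closed $(0,1)$-form with $i\bar\omega\wedge\omega\leq H\,i\partial\bar\partial\psi$, where $H\geq 0$ and $He^{-\psi}$ is integrable. Then $\omega=\bar\partial v$ for some $v$ with
\begin{equation}\label{eq:hormander}\int_U|v|^2e^{-\psi}\leq\int_UHe^{-\psi}.\end{equation}

Put $\rho(x,y)=\max\{1,|x|/|x-y|\}$.

\begin{lemma}\label{lem:l2}
Let $u$ be a symmetric weight with $Z(u)<\infty$, and let $I\subseteq\{0,\dots,N\}$. For each $j\in I$, let $m_j$ be a linear form in the variables $X_i$ with $i\notin I$. Then
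\[\int\prod_{j\in I}\rho(X_j,m_j)^{2\alpha}\,d\nu_u\leq C.\]
\end{lemma}

\begin{proof}
Since $\rho(x,0)=1$, we may assume that $I$ is non-empty and that no $m_j$ is zero. We work in a chart $X_i=1$ with $i\notin I$. Let $U\subseteq\CC^N$ be the complement of the hypersurface on which $u=-\infty$ or some $m_j$ vanishes. Then $U$ is pseudoconvex, $u$ is pluriharmonic on $U$, and the functions $z_j=X_j/m_j$ are holomorphic there.

Fix a smooth function $\chi$ on $\RR$, supported in $[1/4,4]$ and equal to $1$ on $[1/2,2]$. Let $\eta=d-2-d\alpha>0$, let $0<\delta\leq 1$, and define functions of $z\in\CC$ by
\begin{gather*}
\gamma(z)=\chi(|z|)/z,\qquad \varphi(z)=\alpha\log(|z^d-1|^2+\delta)+\eta\log(1+|z|^2),\\
p_\delta=|\gamma|^2e^{-\varphi},\qquad q_\delta=\eta^{-1}(1+|z|^2)^2\left|\partial\gamma/\partial\bar z\right|^2e^{-\varphi}.
\end{gather*}
Each $p_\delta$ is bounded. Since $\partial\gamma/\partial\bar z$ has compact support disjoint from the unit circle, we also have $q_\delta\leq C_0$ with $C_0$ independent of $\delta$. For $J\subseteq I$ put $E(J)=\int\prod_{j\in J}p_\delta(z_j)\,d\nu_u$, which is finite. We claim that
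\begin{equation}\label{eq:recursion}E(J)\leq C_0\sum_{j\in J}E(J\setminus\{j\})\qquad\text{if }J\neq\emptyset.\end{equation}

To see this, consider the smooth functions on $U$ given by
\[g=\prod_{j\in J}m_j^{d-2}\gamma(z_j),\qquad \psi=2u+\sum_{j\in J}\left((d-2)\log|m_j|^2+\varphi(z_j)\right),\]
so that $\int_U|g|^2e^{-\psi}=Z(u)E(J)$. We have
\[i\partial\bar\partial\psi\geq\sum_{j\in J}\frac{\eta\,i\,dz_j\wedge d\bar z_j}{(1+|z_j|^2)^2},\]
and $\omega=\bar\partial g$ is a combination of the $d\bar z_j$. By the Cauchy--Schwarz inequality, the hypothesis of~\eqref{eq:hormander} holds with
\[He^{-\psi}=e^{-2u}\sum_{j\in J}q_\delta(z_j)\prod_{k\in J\setminus\{j\}}p_\delta(z_k).\]
Let $v$ be the resulting solution of $\bar\partial v=\bar\partial g$. Multiplying the variables $X_j$, for $j\in J$, by $d$th roots of unity $\zeta_j$ preserves $U$ and $\psi$, and multiplies $g$ by the character $\prod\zeta_j^{-1}$. Projection onto the corresponding eigenspace commutes with $\bar\partial$ and does not increase the norm. We may therefore assume that $v$ transforms by the same character.

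The function $P=g-v$ is holomorphic on $U$, with $\int_U|P|^2e^{-\psi}<\infty$. Put $s=(d-2)\#J$. As $e^{\varphi(z)}\leq C(1+|z|^2)^{d-2}$, we have
\[e^{\psi(x)}\leq C'(1+|x|^2)^{N+1+s}\qquad(x\in U),\]
with $C'$ depending on $u$ and the $m_j$. So $P$ is locally square-integrable on $\CC^N$, and extends to an entire function with $\int|P|^2(1+|x|^2)^{-N-1-s}<\infty$. Such a function is a polynomial of degree at most $s$. But a polynomial transforming by $\prod\zeta_j^{-1}$ is divisible by $\prod_{j\in J}X_j^{d-1}$, whose degree exceeds $s$. Hence $P=0$. Thus $v=g$, and~\eqref{eq:hormander} gives~\eqref{eq:recursion}.

Since $E(\emptyset)=1$, induction gives $E(J)\leq(\#J)!\,C_0^{\#J}$, and by monotone convergence this remains true for $\delta=0$. Finally, $\rho(z,1)^{2\alpha}\leq C(1+p_0(z))$, as one sees by treating $|z-1|\leq 1/2$ and $|z-1|>1/2$ separately. Since $\rho(X_j,m_j)=\rho(z_j,1)$, the lemma follows on expanding $\prod_{j\in I}(1+p_0(z_j))$.
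\end{proof}

Next we pass to arbitrary linear forms. A bar over a function denotes its average over $\Gamma$.

\begin{lemma}\label{lem:average}
For $0\leq j\leq N$, let $\ell_j$ be a linear form monic in $X_j$, and put $T_j=\log|X_j|-\overline{\log|\ell_j|}$. For every symmetric weight $u$ with $Z(u)<\infty$, we have
\[\int e^{2d\alpha T_j}\,d\nu_u\leq C\qquad\text{and}\qquad\int e^{\frac{d\alpha}{2}(T_0+\cdots+T_N)}\,d\nu_u\leq C.\]
\end{lemma}

\begin{proof}
Fix $j$, and let $S$ be a non-empty subset of $\Gamma\subseteq\CC^{N+1}$, spanning a subspace of dimension $r$. The $j$th coordinate does not vanish on this subspace, so there is a set $R\ni j$ of $r$ coordinates onto which it projects isomorphically. In particular $\#S\leq d^r$. The span contains a vector $\xi$ with $\xi_j=1$ and $\xi_i=0$ for $i\in R\setminus\{j\}$. We choose $R$ and $\xi$ depending only on $j$ and $S$, and write
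\[\ell_j(\xi\X)=X_j-m_{j,S}(\X).\]
The form $m_{j,S}$ involves no variable indexed by $R$. So if it involves exactly $e$ variables, then
\begin{equation}\label{eq:sparse}\frac{\#S}{\#\Gamma}\leq d^{-e}\qquad\text{and}\qquad|X_j-m_{j,S}(\X)|\leq C_1\max_{\zeta\in S}|\ell_j(\zeta\X)|.\end{equation}
The second inequality holds because $\xi$ is a fixed linear combination of elements of $S$.

For $I\subseteq\{0,\dots,N\}$ containing $j$, let $\tau_j(I)$ be the maximum of the functions $\log\rho(X_j,m_{j,S})$, over those $S$ for which $m_{j,S}$ involves no variable indexed by $I$. Put $\tau_j(I)=0$ if there is no such $S$, or if $j\notin I$. Bounding maxima by sums, Lemma~\ref{lem:l2} gives
\begin{equation}\label{eq:tau}\int\exp\Big(2\alpha\sum_j\tau_j(I)\Big)d\nu_u\leq C\qquad\text{for each }I.\end{equation}

Now fix a general point $\X$, and for $t>0$ let
\[S_t=\{\zeta\in\Gamma: C_1|\ell_j(\zeta\X)|<e^{-t}|X_j|\},\quad\text{so that}\quad T_j\leq\log C_1+\int_0^\infty\frac{\#S_t}{\#\Gamma}\,dt.\]
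Suppose that $S_t$ is non-empty. By~\eqref{eq:sparse}, the form $m=m_{j,S_t}$ has $\log\rho(X_j,m)>t$, and so it involves $e\geq 1$ variables. Hence $\tau_j(\{j\})>t$ and $\#S_t/\#\Gamma\leq 1/d$. Moreover, a uniformly random subset $I$ contains $j$ and avoids the variables of $m$ with probability $2^{-e-1}$, whence
\[\frac{\#S_t}{\#\Gamma}\leq d^{-e}\leq\frac4d\,2^{-e-1}\leq\frac4d\operatorname{Prob}\big(\tau_j(I)>t\big).\]
Integrating in $t$, we obtain
\[T_j\leq\log C_1+\frac1d\tau_j(\{j\})\qquad\text{and}\qquad T_j\leq\log C_1+\frac4d\cdot\frac{1}{2^{N+1}}\sum_I\tau_j(I).\]
The two claims now follow from~\eqref{eq:tau}, the second by convexity of the exponential.
\end{proof}

\section{Lyapunov exponents and cancellation}\label{sec:lyap}

We continue to assume that $d\geq 3$, and we fix $\theta>1/(d-2)$. The following is our main estimate.

\begin{prop}\label{prop:key}
Let $A\in\GL_{N+1}(\CC)$, let $J\subseteq\{0,\dots,N\}$ be non-empty, and for $j\in J$ let $\ell_j$ be a linear form monic in $X_j$. Then
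\[\sum_{j\in J}\big(G(X_j)-G(\ell_j)\big)\leq\min\{\#J,4\}\,\theta\,\Lambda(A)+C,\]
where $C$ depends only on $N$, $d$, and $\theta$.
\end{prop}

\begin{proof}
Write $\kappa$ for the left side. Let $\beta=1/\theta$ if $\#J=1$, and $\beta=1/(4\theta)$ otherwise. It is enough to prove that $\beta\kappa\leq\Lambda(A)+C$, since the cases $\#J=2,3$ follow by summing the case $\#J=1$. Apply Lemma~\ref{lem:average} with $\alpha=1/(d\theta)$, and with $\ell_j=X_j$ for $j\notin J$. With $T=\sum_{j\in J}T_j$, it says that
\begin{equation}\label{eq:gain}Z(u-\beta T)\leq CZ(u)\qquad\text{for every symmetric weight }u.\end{equation}

For $u=\sum a_r\log|\Phi_r|$ put $G(u)=\sum a_rG(\Phi_r)$, which is well defined by unique factorization and Lemma~\ref{lem:greens}\eqref{it:add}. On weights, consider the functional
\[\mathcal{D}(u)=G(u)+\tfrac12\log Z(u).\]
It is finite at $u=\frac{N+1}{N+2}\log|X_0\cdots X_N(X_0+\cdots+X_N)|$, since these hyperplanes cross normally and have coefficient less than $1$. It is also bounded below. Indeed, Lemma~\ref{lem:greens}\eqref{it:est} gives
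\[u(\X)\leq G(u)+(N+1)\log\|\X\|+O_A(1)\]
uniformly over all weights, and so $\frac12\log Z(u)\geq-G(u)-O_A(1)$. Thus $\inf\mathcal{D}$ is a real number.

Let $u$ be a weight with $Z(u)<\infty$, and set
\[w=u+(d-1)\sum_{i=0}^N\log|X_i|+\beta\sum_{j\in J}\big(\log|\ell_j|-\log|X_j|\big).\]
Since $\beta<d-1$, we can write $w=\sum c_r\log|\Psi_r|$ with $c_r\geq 0$ and $\sum c_r\deg\Psi_r=d(N+1)$. Hence
\[u'=d^{-(N+1)}\sum c_r\log|F_*\Psi_r|\]
is again a weight. By Lemma~\ref{lem:greens}\eqref{it:push},
\[G(u')=G(w)=G(u)+(d-1)\sum_iG(X_i)-\beta\kappa,\]
and by~\eqref{eq:norm},
\[u'\circ F=\overline{w}=\overline{u}-\beta T+(d-1)\sum_i\log|X_i|.\]

Now $F^*\Omega=d^N\det(A)\prod X_i^{d-1}\,\Omega$, and $f_A$ has topological degree $d^N$. Changing variables by $f_A$ therefore gives
\[Z(u')=d^N|\det A|^2Z(\overline{u}-\beta T).\]
The weight $\overline{u}$ is symmetric, and $Z(\overline{u})\leq Z(u)$ by the arithmetic-geometric mean inequality. So~\eqref{eq:gain} gives $Z(u')\leq Cd^N|\det A|^2Z(u)$. Altogether,
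\[\inf\mathcal{D}\leq\mathcal{D}(u')\leq\mathcal{D}(u)+\Lambda(A)-\beta\kappa+\tfrac12\log(Cd^N).\]
Take the infimum over $u$, and cancel $\inf\mathcal{D}$ from both sides.
\end{proof}

Because this bound is uniform in $A$, it carries over to the other absolute values, by means of the following standard observation.

\begin{lemma}\label{lem:transfer}
Let $P$ and $\mathbf{Q}=(Q_1,\dots,Q_r)$ be regular functions on $\GL_{N+1}$ over $\ZZ$. Suppose that on $\GL_{N+1}(\CC)$ the $Q_i$ have no common zero and $|P|/\|\mathbf{Q}\|$ is bounded. Then there is an effectively computable integer $n\geq 1$ such that $|nP|\leq\|\mathbf{Q}\|$ on $\GL_{N+1}(K)$, for every non-archimedean $K$.
\end{lemma}

\begin{proof}
The image of $[P:Q_1:\cdots:Q_r]$ in $\PP^r(\CC)$ is constructible, so its Zariski closure is also its Euclidean closure. This closure is defined over $\QQ$, and by hypothesis it omits $[1:0:\cdots:0]$. There is therefore an identity
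\[nP^e+\sum_{s=1}^eH_s(\mathbf{Q})P^{e-s}=0,\]
with $n\geq 1$ and each $H_s$ a form of degree $s$ over $\ZZ$. One can be found by enumeration, and it holds over every field. If $|nP|>\|\mathbf{Q}\|$ at some point of $\GL_{N+1}(K)$, then the first term is strictly larger there than all the others, which is impossible.
\end{proof}

\begin{prop}\label{prop:local}
There is an integer $n\geq 2$, depending only on $N$, $d$, and $\theta$, with the following property. Suppose that $n\neq 0$ in $K$, put $c_K=\big|\log|n|\big|$, and let $A\in\GL_{N+1}(K)$. Then
\begin{equation}\label{eq:bbound}\sum_{(i,j)\in S}b_{ij}(A)\leq\min\{\#S,4\}\,\theta\,\Lambda(A)+c_K\end{equation}
for every non-empty set $S$ of positions lying in distinct columns, and
\begin{equation}\label{eq:local}\Delta(A)\leq\big(1+(N+1)\theta\big)\Lambda(A)+(N+1)c_K.\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:delta}, it suffices to prove~\eqref{eq:bbound}. For $K=\CC$ and any large enough $n$, this follows from~\eqref{eq:cancel} and Proposition~\ref{prop:key}.

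For the non-archimedean case, choose a rational $\theta'$ with $1/(d-2)<\theta'<\theta$, and put $M=2(1+(N+1)\theta')$. Then choose a rational $\epsilon>0$ with
\[4(N+1)\epsilon\leq 1\qquad\text{and}\qquad 2\epsilon M\leq\theta-\theta'.\]
Let $s=\min\{\#S,4\}$, and set
\[R(A)=\sum_{(i,j)\in S}b_{ij}(A)-s\theta'\Lambda(A),\qquad\lambda(A)=\log\max\{1,\|A\|,\|B\|\}.\]
Let $R_k$ be obtained from $R$ by replacing each $G(X_i)$ with $G_k(X_i)$. By Lemma~\ref{lem:greens}\eqref{it:est}, we can fix $k$, independent of $K$ and $A$, so that this replacement changes $R$ by at most $\epsilon\lambda+O_\infty(1)$.

By the complex case, applied with $\theta'$, the function $R_k-\epsilon\lambda$ is bounded above on $\GL_{N+1}(\CC)$. It is a rational linear combination of logarithms of norms of tuples of regular functions over $\ZZ$. The only tuples that can vanish are the entries $B_{ij}$, and these have positive coefficients. A product of norms of tuples is the norm of the tuple of products. So some positive integer multiple of $R_k-\epsilon\lambda$ has the form $\log\|\mathbf{P}\|-\log\|\mathbf{Q}\|$, where $\mathbf{Q}$ has no common zero.

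Apply Lemma~\ref{lem:transfer} to each entry of $\mathbf{P}$, for each of the finitely many $S$. We obtain an integer $n_0\geq 2$ such that
\begin{equation}\label{eq:almost}R(A)\leq 2\epsilon\lambda(A)+c,\qquad\text{where }c=-\log|n_0|,\end{equation}
over every non-archimedean $K$ in which $n_0\neq 0$.

It remains to absorb the term $2\epsilon\lambda$. We may assume that $A$ is balanced, and then $0\leq\lambda\leq\Delta$ by Lemma~\ref{lem:balanced}\eqref{it:bal}. Combining~\eqref{eq:delta} with the case $\#S=1$ of~\eqref{eq:almost} gives
\[\Delta\leq\tfrac12M\Lambda+\tfrac12\Delta+(N+1)c,\quad\text{so that}\quad M\Lambda\geq\Delta-2(N+1)c.\]
Therefore $s(\theta-\theta')\Lambda\geq 2\epsilon\Delta-O(c)$, with implied constant depending only on $N$, $\theta$, and $\theta'$. Now~\eqref{eq:almost} gives~\eqref{eq:bbound}, with $n$ a large enough power of $n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lyap}]
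Define $\theta$ by $1+(N+1)\theta=1/c$. The hypothesis on $c$ says that $\theta>1/(d-2)$, and so the inequalities follow from~\eqref{eq:delta} and~\eqref{eq:local}. The function $A\mapsto L(f_A)$ is continuous, by Lemma~\ref{lem:greens}\eqref{it:est}. On the balanced matrices with $L(f_A)\leq t$, we have $\|B\|=1$ and $|\det B|=e^{-\Delta}$ bounded away from zero. These matrices thus form a compact set, whose image is the subset of $\MinCrit_d^N(\CC)$ on which $L\leq t$.
\end{proof}

\section{Global fields and the main results}\label{sec:global}

Now let $K$ be a number field, or the function field of a normal projective variety over an algebraically closed field. It carries absolute values $|\cdot|_v$ and weights $n_v$ satisfying the product formula, with $n_v=[K_v:\QQ_v]/[K:\QQ]$ for number fields. Local quantities acquire a subscript $v$, the height of a matrix or form is $h(\cdot)=\sum_vn_v\log\|\cdot\|_v$, and we pass to finite extensions as needed. By \cite[Section~5]{mincrit} and the product formula,
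\begin{equation}\label{eq:hcrit}\hcrit(f_A)=\sum_vn_v\Lambda_v(A)=(d-1)\sum_{i=0}^N\hat h_i,\end{equation}
where
\[\hat h_i=\sum_vn_vG_v(X_i)=\lim_{k\to\infty}d^{-k(N+1)}h(F_*^kX_i)\geq 0.\]
If the characteristic divides $d$, we take~\eqref{eq:hcrit} as the definition. When $f_A$ is PCF, each $F_*^kX_i$ is a scalar multiple of a product of at most $d^{kN}$ forms from a fixed finite list, and so $\hcrit(f_A)=0$.

For normalized $A$, summing Lemma~\ref{lem:balanced}\eqref{it:norm} over all places gives
\begin{equation}\label{eq:hB}h(B)\leq\frac{d}{d-1}\sum_vn_v\Delta_v(A).\end{equation}
Together with~\eqref{eq:local}, this would suffice for Theorem~\ref{th:main} when $d\geq 3$. To obtain a coefficient bounded independently of $N$, we use a different representative.

\begin{proof}[Proof of Theorem~\ref{th:exp}]
Write $f=f_A$ over a number field $K$. Let $\epsilon_v=1$ for archimedean $v$, and $\epsilon_v=0$ otherwise. Let $\Sigma$ be a finite set of places, including the archimedean ones, outside of which every $G_v(X_i)$ vanishes. For each $i$, the vector $(G_v(X_i)-\hat h_i\epsilon_v)_{v\in\Sigma}$ has weighted sum zero. By Dirichlet's unit theorem, it can be approximated arbitrarily well by $(\log|D_i|_v)_{v\in\Sigma}$, with $D_i$ a root of a $\Sigma$-unit. After replacing $A$ by $A^D$ and enlarging $K$, we may therefore assume that
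\[\sum_vn_v\big|G_v(X_i)-\hat h_i\epsilon_v\big|\leq 1\qquad\text{for all }i.\]
Since the $\hat h_i$ are non-negative, it follows from~\eqref{eq:hcrit} that
\begin{equation}\label{eq:spread}\sum_vn_v\max_{i,j}\big(G_v(X_i)-dG_v(X_j)\big)\leq\frac{\hcrit(f)}{d-1}+(d+1)(N+1).\end{equation}

Let $s=\min\{N,4\}$, and define $\theta$ by $s\theta+\frac{1}{d-1}=\frac{s+1}{d-2}$, so that $\theta>1/(d-2)$. By Cramer's rule, $A_{ij}$ is a sum of $N!$ terms $\pm\det(A)\prod_{(k,l)\in S}B_{kl}$. Here $S$ has one position in each row but the $j$th, and one in each column but the $i$th. By the definitions of $\Lambda$ and $b_{kl}$, the logarithm of the absolute value of such a term is
\[\Lambda_v(A)+\sum_{(k,l)\in S}b_{kl,v}(A)+G_v(X_i)-dG_v(X_j).\]
Proposition~\ref{prop:local} therefore gives
\[\log\|A\|_v\leq(1+s\theta)\Lambda_v(A)+\max_{i,j}\big(G_v(X_i)-dG_v(X_j)\big)+\big|\log|n|_v\big|+\epsilon_v\log N!.\]
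Summing over all places and using~\eqref{eq:spread}, we get
\[h(A)\leq\Big(1+\frac{s+1}{d-2}\Big)\hcrit(f)+(d+1)(N+1)+2\log n+\log N!.\]
The constants in Section~\ref{sec:weights} and Lemma~\ref{lem:transfer} are effective, and hence so is $n$.
\end{proof}

We turn to the quadratic case. Call $A\in\GL_{N+1}(\Qbar)$ \emph{good} if there is a place above $2$ at which both $A$ and $A^{-1}$ are integral.

\begin{prop}\label{prop:two}
Let $d=2$. There are a Zariski open set $U\subseteq\GL_{N+1}(\Qbar)$, containing all good matrices, and a constant $C$, such that every $f_A$ with $A\in U$ is conjugate to some $f_{A'}$ with $h(A')\leq C\hcrit(f_A)+C$.
\end{prop}

\begin{proof}
For a permutation $\sigma$, let $V_\sigma\subseteq\GL_{N+1}$ be the subscheme over $\ZZ$ on which $B_{i\sigma(i)}=1$ for all $i$. The entries of $B$ embed $V_\sigma$ as a locally closed subscheme of $\PP=\PP^{(N+1)^2-1}$. The coefficients of $F_*^k(X_0\cdots X_N)$ never vanish simultaneously, in any characteristic, and so they define a morphism $\Psi_k:V_\sigma\to\PP^{M_k}$ over $\ZZ$. Put $h_k=2^{-k(N+1)}h\circ\Psi_k$, noting that $h_0=0$.

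Let $\epsilon_K=1$ for number fields and $\epsilon_K=0$ for function fields. Cramer's rule gives $h(A)\leq Nh(B)+\epsilon_K\log N!$, and so Lemma~\ref{lem:greens}\eqref{it:est} gives
\begin{equation}\label{eq:approx}|\hcrit(f_A)-h_k(A)|\leq 2^{-k}C_2\big(h(B)+\epsilon_K\big),\end{equation}
with $C_2$ depending only on $N$. Over a function field of characteristic $2$, Lemma~\ref{lem:frob} and~\eqref{eq:hB} also give $h(B)\leq(2N+4)\hcrit(f_A)$. So with $c=1/(4N+8)$, and for all large $k$, the points of $V_\sigma$ over function fields satisfy
\begin{equation}\label{eq:curves}h_k(A)\leq 2C_2h(B)\ \text{ always},\qquad h_k(A)\geq c\,h(B)\ \text{ in characteristic }2.\end{equation}

Let $Y$ be an irreducible closed subvariety of $V_\sigma$ over $\Qbar$ which contains a good point. We claim that $h(B)\leq C\hcrit(f_A)+C$ on a dense open subset of $Y$, for some $C$. We may assume that $m=\dim Y\geq 1$. Choose a number field over which $Y$ and the good point are defined, and let $\mathcal{O}$ be its local ring at the relevant place above $2$.

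For large $k$, let $\mathcal{Y}$ be the closure in $(\PP\times\PP^{M_k})_{\mathcal{O}}$ of the graph of $\Psi_k|_Y$. It is flat and projective over $\mathcal{O}$. Let $Y_0$ be its geometric generic fibre, and let $Y_1$ be a component of its geometric special fibre through the reduction of the good point. Both have dimension $m$, and each has a dense open subset lying in the graph of $\Psi_k$ over $V_\sigma$. Let $H$ be the pull-back of the hyperplane class on $\PP$, and let $E$ be $2^{-k(N+1)}$ times the pull-back of that on $\PP^{M_k}$. These classes are nef on the fibres, and their sum is ample. Also $(H^m\cdot Y_0)=\deg Y$ and $(H^m\cdot Y_1)\geq 1$.

An irreducible curve meeting one of these dense open subsets defines a point of $V_\sigma$ over its function field, and the degrees of $H$ and $E$ on the curve are $h(B)$ and $h_k(A)$. A product of $m-1$ ample rational classes is represented by a positive combination of such curves. Perturbing $H$ and $E$ to ample classes and passing to the limit, we deduce from~\eqref{eq:curves} that, for $0\leq j<m$,
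\begin{align*}
(E^{j+1}H^{m-j-1}\cdot Y_0)&\leq 2C_2\,(E^jH^{m-j}\cdot Y_0),\\
(E^{j+1}H^{m-j-1}\cdot Y_1)&\geq c\,(E^jH^{m-j}\cdot Y_1).
\end{align*}
Intersection numbers are constant in flat families, and the other components of the special fibre contribute non-negatively. Hence
\[(E^m\cdot Y_0)\geq(E^m\cdot Y_1)\geq c^m\qquad\text{and}\qquad(E^{m-1}H\cdot Y_0)\leq(2C_2)^{m-1}\deg Y.\]

Siu's criterion \cite[Theorem~2.2.15]{laz} says that a difference $E-E'$ of nef rational classes on an $m$-dimensional projective variety is big if $(E^m)>m(E^{m-1}E')$. So $E-\delta H$ is big on $Y_0$, for a rational $\delta>0$ which is \emph{independent of $k$}. A multiple of this class is effective, and therefore $h_k(A)\geq\delta h(B)-O_k(1)$ on a dense open subset of $Y$. Taking $k$ with $2^{-k}C_2\leq\delta/2$, the claim follows from~\eqref{eq:approx}.

By Noetherian induction, there is a closed set $W_\sigma\subseteq V_\sigma(\Qbar)$, containing no good point, outside of which $h(B)$, and hence $h(A)$, is at most $C\hcrit(f_A)+C$ for some $C$. Let $U$ be the set of all $A^D$ with $A\in V_\sigma(\Qbar)\setminus W_\sigma$ for some $\sigma$. For each $\sigma$, the map $(D,A)\mapsto A^D$ onto the open set where all $B_{i\sigma(i)}\neq 0$ is a base change of the isogeny~\eqref{eq:isog}, and so $U$ is open. Finally, if $A$ is good, then for some $\sigma$ all of the $B_{i\sigma(i)}$ are units at the place in question. Any $D$ with $A^D\in V_\sigma$ then has unit entries. Thus $A^D$ is good, and $A\in U$.
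\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The bound $\hcrit\leq C\hM+C$ on $\MinCrit_d^N$ is proved for every $d\geq 2$ in \cite[Section~5]{mincrit}. In the other direction, $A\mapsto f_A$ induces a morphism to $\mathsf{M}_d^N$, and so $\hM(f_A)\leq Ch(A)+C$. The case $d\geq 3$ now follows from Theorem~\ref{th:exp}. For $N=1$ and $d=2$, the heights are comparable away from the Latt\`es maps by~\cite{hcrit}, and in degree $2$ these form finitely many conjugacy classes~\cite{milnor}.

Let $d=2$ and $N\geq 2$. The set $U$ of Proposition~\ref{prop:two} contains the identity matrix, and so is dense. Its image in $\MinCrit_2^N$ is constructible and dense, and therefore contains a dense open subset, on which the heights are comparable. On the curve of Proposition~\ref{prop:lattes}, however, $\hcrit$ vanishes while the moduli height is unbounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pcf}]
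After a finite extension, a family as in the first part is conjugate to $f_A$, with $A$ normalized and defined over a function field. Fix $\theta=2$ in Proposition~\ref{prop:local}. If the characteristic does not divide $n$, then $|n|_v=1$ for all $v$. Since $\hcrit(f_A)=0$, summing~\eqref{eq:local} gives $\sum n_v\Delta_v(A)\leq 0$. If $d>N+1$, the same follows from~\eqref{eq:easy}. So $h(B)=0$ by~\eqref{eq:hB}, and as one entry of $B$ is $1$, all of its entries are constant. The second part follows from Theorem~\ref{th:main} and Northcott's theorem on $\mathsf{M}_d^N$.
\end{proof}

We end by showing that the coefficient in Theorem~\ref{th:exp} has the right limit as $d\to\infty$. We do not know its best value for fixed $d$.

\begin{prop}\label{prop:one}
For no $N$ and $d$ does Theorem~\ref{th:exp} hold with a coefficient less than $1$.
\end{prop}

\begin{proof}
Let $f=[X_0^d:aX_0^d+X_1^d:X_2^d:\cdots:X_N^d]$. In Lemma~\ref{lem:balanced} we have $t_1=\frac1d\log^+|a|_v$, and the other $t_i$ vanish. So~\eqref{eq:delta} gives $\hcrit(f)\leq\frac{d-1}{d}h(a)+O(1)$. On the other hand, the ratio $A_{11}A_{10}^{d-1}/A_{00}^d$ is unchanged by $A\mapsto A^D$, and for this map it equals $a^{d-1}$. Every $A$ with $f_A$ conjugate to $f$ therefore has $h(A)\geq\frac{d-1}{d}h(a)$. Now let $h(a)\to\infty$.
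\end{proof}

\end{document}
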